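# Maintaining the (Bipartite) Bottleneck Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to maintain a constant-factor approximation of the bottleneck distance between two planar point sets, or two persistence diagrams, as points are inserted and deleted. Specifically, suppose there are at most $n$ points at any time, with coordinates in $\{0,\dots,\Delta\}$, and fix $0<\varepsilon\le 1$. Our randomized data structure has approximation ratio $(2/\varepsilon)^{O(1/\varepsilon)}$ and expected amortized update time $O(n^{\varepsilon}\log\Delta)$. To our knowledge, no constant ratio was previously attainable in sublinear update time. We prove that the cuts of an undirected planar network decide the bottleneck distance up to a constant factor. We then maintain a small random contraction of that network.

## 1 Introduction

The bottleneck distance, also called the $\infty$-Wasserstein distance, compares two point sets by how far a point must move to turn one set into the other. It is a basic tool in shape matching [13] and the standard distance between persistence diagrams [10].

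Let $A$ and $B$ be finite multisets in the plane. We measure distances in the $L_\infty$ norm, as any other fixed norm changes them by only a constant factor. The **bottleneck distance** is
$$\mathsf{BD}(A,B):=\min_{\pi}\ \max_{p\in A}\|p-\pi(p)\|,$$
where $\pi$ ranges over the bijections from $A$ to $B$. It is infinite if $|A|\ne|B|$.

A **persistence diagram** is a finite multiset of points strictly above the diagonal $y=x$. For two diagrams, the matching may be partial, and each unmatched point contributes its distance from the diagonal to the maximum. We treat both variants together.

Efrat, Itai, and Katz [13] compute the bottleneck distance of $n$ planar points in $O(n^{3/2}\log n)$ time, and the same bound holds for diagrams [21]. Over two decades later, Cabello *et al.* [6] reduced the time to $O(n^{1+\varepsilon})$ for both the $L_\infty$ norm and persistence diagrams. The static problem is therefore nearly closed.

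Inputs often change, however. Samples arrive and expire, and the diagram of a time-varying function evolves with it [11]. Munch, Wang, and Wenk [26] give a kinetic data structure for the bottleneck distance. Under insertions and deletions, constant ratios are known for several neighboring problems.

- Abu-Affash, Bhore, and Carmi [3] handle bottleneck matching within a *single* point set, where it suffices to track the parities of connected components.
- Bhore and Chan [4] maintain approximately maximum matchings in geometric intersection graphs. These may leave a constant fraction of the points unmatched.
- Goranci *et al.* [19] maintain an expected $O(1/\varepsilon)$-approximation to the bipartite matching of minimum *total* length in $O(n^\varepsilon)$ time per update, assuming polynomial spread.

The last result uses randomly shifted grids, which lengthen each matched pair only a little in expectation. This does not control a maximum. Nor does it suffice to match most of the points well, because one leftover point can determine the bottleneck distance. It has remained open whether this distance can be maintained within a constant factor in sublinear time.

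### Our results

We answer this question positively. Suppose $A$ and $B$ start empty, always contain at most $n$ points in total, and have coordinates in $\{0,\dots,\Delta\}$, where $n,\Delta\ge2$. For every fixed $\varepsilon$, we maintain a $(2/\varepsilon)^{O(1/\varepsilon)}$-approximation of $\mathsf{BD}(A,B)$ in $O(n^\varepsilon\log\Delta)$ expected amortized time per insertion or deletion. Each answer is correct with high probability. We assume the update sequence does not depend on our random choices.

We maintain the distance and not a matching, because an explicit matching may need linearly many changes. On a line, the instances $(\{0,\dots,k\},\{1,\dots,k+1\})$ and $(\{1,\dots,k+1\},\{0,\dots,k\})$ are four updates apart. Their matchings carry opposite net flows across every unit gap. Hence $\alpha$-approximate matchings for them differ in at least $k/\alpha$ pairs.

Most of our work goes into an **approximate decision procedure** for a fixed threshold $\delta$. We tile the plane with bricks of height $\delta$ and join adjacent bricks by one undirected edge for each pair of points that could be matched between them. Forgetting the directions of these pairs costs only a constant factor in the distance. This is a version of Laczkovich's criterion [22], which compares a point set with a lattice, for two arbitrary point sets.

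It remains to detect a set of bricks whose surplus of points greatly exceeds its number of outgoing edges. Dynamic cut approximators for general graphs lose an $n^{o(1)}$ factor [20] or a polylogarithmic one [18]. Filtser *et al.* [16] treat minimum cuts between pairs of vertices in dynamic planar graphs. We have many sources and sinks, however, and merging them destroys planarity.

Instead, we divide the network into small regions and randomly contract each region onto its boundary. The contraction follows the rounding scheme of Lee and Naor [23] and Englert *et al.* [14], adapted so that all routes stay inside their own clusters. It also uses Räcke's conversion from lengths to congestion [27].

When updates damage a cluster, we split it, in the spirit of expander pruning [28] and well-linked decompositions [7, 9]. Each update causes only $O(n^\eta/\eta)$ changes to the contracted network, amortized and in expectation, for any $\eta>0$ we choose. We can therefore recurse a constant number of times. As in Mądry's framework [24], the recursion only has to preserve one witnessing cut.

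Section 2 collects definitions and the results we cite. Section 3 presents the decision procedure, and Section 4 derives the approximation algorithm. Section 5 lists some open questions.

## 2 Preliminaries

We assume unit-cost arithmetic. The expression $\mathrm{poly}(\cdot)$ denotes a polynomial of absolute constant degree.

**Networks and violated sets.** A **network** is a loopless undirected multigraph with an integer **demand** $d(v)$ at each vertex. We extend functions on vertices or edges to sets by summation. Let $\partial S$ be the set of edges with exactly one endpoint in $S$. A vertex set $S$ is **$K$-violated** if
$$|d(S)|>K\,|\partial S|,$$
and **violated** if it is $1$-violated.

The parallel edges between two vertices form a **link** $f$, which we store by its multiplicity $c(f)$. Vertices with no edges and zero demand are not stored. The **size** of a network is its number of stored vertices, so a planar network of size $N$ has $O(N)$ links. An **update** inserts one edge, deletes one edge, or changes one demand.

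Given a partition of the vertices into **clusters**, the **quotient** network merges each cluster into one vertex, adds up its demands, and drops loops. A violated set of the quotient gives a violated set of the original network.

**Tools for planar graphs.** We use four known results.

- **(T1) Divisions [17].** Given a planar graph with $N$ vertices and a parameter $r$, we can find in $O(N\log N)$ time a set $T$ of $O(N/\sqrt r)$ vertices and a partition of the other vertices into $O(1+N/r)$ **regions**. No edge joins two different regions. Each region, together with its neighbors in $T$, has $O(r)$ vertices.
- **(T2) Random partitions [2, 15].** There is a constant $\beta\ge1$ with the following property. Given a planar graph with positive edge lengths $\ell$ and a number $D>0$, we can sample in polynomial time a vertex partition whose parts induce connected subgraphs of diameter at most $D$. It separates the endpoints of each edge $e$ with probability at most $\beta\ell(e)/D$. (Apply the strong-diameter padding guarantee to the ball of radius $\ell(e)$ around an endpoint.)
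- **(T3) Quotient cuts [1].** Consider a planar multigraph with $N$ vertices and nonnegative integer vertex weights $w$, whose total weight and number of edges are $O(m)$. We can find a set $S$ minimizing $|\partial S|/\min\{w(S),w(V\setminus S)\}$ up to a constant factor $\gamma\ge1$ in $\mathrm{poly}(N,\log m)$ time. Sets with zero denominator are excluded.
- **(T4) Planar flows [5].** A maximum flow with multiple sources and sinks in an $N$-vertex planar graph can be computed in $O(N\log^3N)$ time.

We can use (T4) to test a planar network for a violated set. Attach a pendant source or sink to each vertex $v$, according to the sign of $d(v)$, by an edge of capacity $|d(v)|$. By the max-flow min-cut theorem, there is no violated set exactly when a flow saturates all pendant edges.

## 3 Approximate Decision Procedure

Fix $\delta>0$. In this section, we maintain an **alarm** that is always off when $\mathsf{BD}(A,B)\le\delta$ and is likely to be on when the distance is much larger. Section 3.1 translates the problem into one about networks. Sections 3.2 and 3.3 develop a subroutine that shrinks a changing network, and Section 3.4 applies it recursively.

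### 3.1 The brick network

The **bricks** are the rectangles
$$[(2i+j)\delta,\,(2i+j+2)\delta)\times[j\delta,\,(j+1)\delta),\qquad i,j\in\mathbb Z.$$
Two bricks are adjacent if their boundaries share a segment. The adjacency graph is planar, and every brick has six neighbors. Points at distance at most $\delta$ lie in equal or adjacent bricks. Points whose bricks are at most $t$ hops apart have distance at most $2(t+1)\delta$.

For persistence diagrams, we call a brick **diagonal** if it meets the diagonal. These bricks form a connected set. For point sets, no brick is diagonal. All other bricks are **ordinary**.

For an ordinary brick $u$, let $a(u)$ and $b(u)$ count its points from $A$ and $B$. For a diagonal brick, set $a(u)=b(u)=\infty$. We join every two adjacent bricks $u,v$, not both diagonal, by
$$\min\{a(u),b(v)\}+\min\{a(v),b(u)\}$$
parallel edges. An ordinary brick has demand $d(u)=a(u)-b(u)$. We merge the diagonal bricks, if any, into one vertex $z$, whose demand makes the total zero.

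The resulting network $G_\delta$ is planar. It has size at most $n+1$ and at most $6n$ edges. Inserting or deleting a point causes at most eight updates to it.

**Lemma 3.1.** *If $\mathsf{BD}(A,B)\le\delta$, then $G_\delta$ has no violated set.*

*Proof.* The demands sum to zero, so by complementation it suffices to consider a set $S$ of ordinary bricks. Take an optimal matching, and pair each unmatched point with its nearest point on the diagonal.

Pairs lying entirely in $S$ contribute nothing to $d(S)$. Any other pair that meets $S$ contributes $\pm1$ and joins a brick $u\in S$ to an adjacent brick $v\notin S$. The number of such pairs is at most the number of edges we placed between $u$ and $v$. Thus $|d(S)|\le|\partial S|$. ∎

**Lemma 3.2.** *Let $K$ be a positive integer. If $G_\delta$ has no $K$-violated set, then $\mathsf{BD}(A,B)\le(24K+6)\delta$.*

*Proof.* Let $t=12K+2$. Call a point *far* if its brick is more than $t$ hops from every diagonal brick. Allow a point of $A$ to be matched with a point of $B$ when their bricks are at most $t$ hops apart. We verify Hall's condition for the far points of $A$.

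Take a nonempty set of these points, and let $L_0$ be the set of their bricks. Let $L_i$ be the bricks exactly $i$ hops from $L_0$, and let $S_i=L_0\cup\dots\cup L_i$. All bricks of $S_t$ are ordinary. It suffices to prove $a(L_0)\le b(S_t)$, so suppose otherwise.

Choose $k\in\{0,\dots,t-1\}$ minimizing $|\partial S_k|$, and call the minimum $\mu$. For $i<t$, the edges of $\partial S_i$ join $L_i$ to $L_{i+1}$. Every brick has six neighbors, so
$$\mu\le|\partial S_i|\le 6\min\{a(L_i\cup L_{i+1}),\ b(L_i\cup L_{i+1})\}.$$
Any two consecutive layers therefore contain at least $\mu/6$ points from each of $A$ and $B$. It follows that
$$
\begin{aligned}
d(S_k)&=a(L_0)-b(S_t)+\sum_{i=1}^{k}a(L_i)+\sum_{i=k+1}^{t}b(L_i)\\
&>\Big(\Big\lfloor\frac k2\Big\rfloor+\Big\lfloor\frac{t-k}2\Big\rfloor\Big)\frac\mu6\ \ge\ \frac{t-2}{12}\,\mu\ =\ K|\partial S_k|.
\end{aligned}
$$
This is a contradiction.

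Hence some allowed matching covers the far points of $A$. By symmetry, another covers the far points of $B$. The Mendelsohn–Dulmage theorem [25] then gives one allowed matching that covers both sets. Its pairs have length at most $2(t+1)\delta=(24K+6)\delta$, and every uncovered point is within this distance of the diagonal. For point sets, all points are far, so the matching is perfect. ∎

### 3.2 Random forests

Let $H$ be a planar multigraph with $O(r)$ vertices and at most $m$ edges. Let $T$ be a set of **roots** that meets every component. A **rooted forest** is a spanning forest of links with exactly one root in each tree.

An edge is **crossing** if its endpoints lie in different trees. Each endpoint of each crossing edge sends one unit along its tree to the root. Let $\mathrm{load}(f)$ be the total amount sent through link $f$.

**Lemma 3.3.** *There is a constant $C_0$ with the following property. Given link lengths $1\le\ell(f)\le\mathrm{poly}(m,r)$, we can find in expected time $\mathrm{poly}(r,\log m)$ a rooted forest satisfying*
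$$\sum_f\ell(f)\,\mathrm{load}(f)\le C_0\sum_f\ell(f)\,c(f).$$

*Proof.* We grow a set $W$ of attached vertices, starting with $W=T$. In round $i=0,1,2,\dots$, we apply (T2) to $H-W$ with diameter $2^i$. We attach every part that has a link of length at most $2^i$ to $W$, using one such link and a shortest-path tree of the part from that link's endpoint. These parts join $W$ at the end of the round.

The *depth* of a vertex is the length of its tree path to the root. After round $i$, every attached vertex has depth at most $\sum_{j\le i}2^{j+1}<2^{i+2}$.

Let $D(v)$ be the distance from $v$ to $T$. Suppose $v$ is unattached when round $i$ begins, and follow a shortest path from $v$ toward $T$ until it first meets $W$. If $D(v)\le2^i$ and the partition separates no link of this path inside $H-W$, then $v$ is attached. Therefore,
$$\Pr[v\text{ is unattached after round }i]\le\beta D(v)/2^i. \tag{1}$$
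The bound is trivial when $D(v)>2^i$. In particular, the expected number of rounds is $O(\log(mr))$.

Fix a link $uv$ of length $\ell$, where $D:=D(u)\le D(v)$. Let $Z_{uv}$ be the sum of the depths of $u$ and $v$ if they end in different trees, and zero otherwise. If $u$ is a root, then $v$ is attached by round $\lceil\log_2\ell\rceil$, so $Z_{uv}\le8\ell$.

Otherwise $D\ge1$. Let $i$ be the first round in which $u$ or $v$ is attached. The depth bound gives $2^{i+2}>D$. The other endpoint is attached by round $\max\{i+1,\lceil\log_2\ell\rceil\}$, so $Z_{uv}\le12\cdot2^i+8\ell$. Moreover, $Z_{uv}=0$ unless the partition of round $i$ separates $u$ from $v$.

For any fixed $i$, both endpoints enter round $i$ unattached with probability at most $2\beta D/2^i$. This follows from (1), and it is trivial for $i=0$. Given this event, the fresh partition separates them with probability at most $\beta\ell/2^i$. Thus
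$$\mathbb E[Z_{uv}]\le8\ell+\sum_{i:\,2^i>D/4}12\cdot2^i\cdot\frac{2\beta D}{2^i}\cdot\frac{\beta\ell}{2^i}\le200\beta^2\ell .$$

Finally, $\sum_f\ell(f)\,\mathrm{load}(f)=\sum_{uv}c(uv)Z_{uv}$. We set $C_0=400\beta^2$ and repeat the construction until the required inequality holds. By Markov's inequality, each attempt succeeds with probability at least $1/2$. ∎

The next lemma is Räcke's multiplicative weights argument [27]. We include it because we need a running time polynomial in $\log m$.

**Lemma 3.4.** *There is a constant $C_1$ such that, in expected time $\mathrm{poly}(r,\log m)$, we can sample a rooted forest with $\mathbb E[\mathrm{load}(f)]\le C_1c(f)$ for every link $f$.*

*Proof.* We may assume there are $p\ge1$ links. Let $\Lambda=\lceil\log_2(2p)\rceil$, and start with $y(f)=1$ for every link.

In step $s$, apply Lemma 3.3 with lengths $m\,y(f)/c(f)$ to obtain a forest $F_s$. Writing $\rho_s(f)=\mathrm{load}(f)/c(f)$ for this forest, we have $\sum_f y(f)\rho_s(f)\le C_0\sum_f y(f)$. Choose the largest $\theta_s$ such that $\theta_s\rho_s(f)\le1$ for all $f$ and $\theta_1+\dots+\theta_s\le\Lambda$. Multiply each $y(f)$ by $1+\theta_s\rho_s(f)$. Stop when the $\theta_s$ sum to $\Lambda$.

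Step $s$ multiplies $\sum_f y(f)$ by at most $1+C_0\theta_s$. This sum therefore never exceeds $pe^{C_0\Lambda}=\mathrm{poly}(r)$, so the lengths are admissible.

Let $x(f)=\sum_s\theta_s\rho_s(f)$. Since $2^\xi\le1+\xi$ for $\xi\in[0,1]$, we have $2^{x(f)}\le y(f)$. Hence $x(f)\le C_1\Lambda$ with $C_1=1+2C_0$. Every step but the last increases some $x(f)$ by one, so there are $O(p\Lambda)$ steps. We return $F_s$ with probability $\theta_s/\Lambda$. ∎

### 3.3 The contraction subroutine

The subroutine $\mathrm{Contract}(G,r,\eta)$ takes a planar network $G$ of size $N\le m$ and parameters $r\ge 2$ and $0<\eta\le1$. It then receives updates to $G$, which always has at most $m$ edges. We assume the updates are independent of the subroutine's random choices. They need not preserve planarity.

The subroutine maintains a quotient $G'$ of $G$ and an alarm. Three lemmas specify its behavior.

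**Lemma 3.5.** *After initialization and after each update, the following hold. If the alarm is on, then $G$ has a violated set. If $G$ is planar, then so is $G'$.*

**Lemma 3.6.** *Fix a time and a vertex set $S$ of $G$. There are a random vertex set $S'$ of $G'$ and a random variable $Y$ such that $|\partial S'|\le Y$ and, if the alarm is off, $|d(S)-d(S')|\le Y$. Moreover, $\mathbb E[Y]\le\Gamma|\partial S|$, where $1\le\Gamma=O(1/\eta)$.*

**Lemma 3.7.** *Initially, $G'$ has size $O(1+N/\sqrt r)$. The first $k$ updates to $G$ cause $O(km^\eta/\eta)$ updates to $G'$ in expectation. The expected total time, including initialization, is $(1+N+km^\eta/\eta)\cdot\mathrm{poly}(r,\log m)$.*

We give the implementation first and then prove the lemmas.

**Initialization.** Compute regions using (T1). They stay fixed. Every vertex outside the regions is a root, including any vertex that is first stored later.

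For a region $R$, let $H_R$ consist of $R$, its neighbors, and all edges with an endpoint in $R$. The components of $H_R$ without a root together form one **free** cluster. Apply Lemma 3.4 to the other components. Each root, together with its trees from all regions, forms a **rooted** cluster.

Edges within a cluster start as **internal**, and all others start as **external**. An internal edge may later become external, but never the reverse. Internal edges will never join different clusters or different regions. The **weight** $w(v)$ is the number of external edges at $v$. We write $\partial_IS$ for the internal edges of $\partial S$.

Each edge $e$ also has a **price**. If its endpoints are those of an initial link $f$ in one of the forests, its price is $\kappa(e)=1+\mathrm{load}(f)/c(f)$, evaluated at initialization. Otherwise $\kappa(e)=1$. Thus the price depends only on the endpoints, is at least $1$, and has expectation at most $C:=1+C_1$.

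**Invariants.** Let $\lambda=16\gamma/\eta$. We maintain two conditions.

- **(I1)** If $X$ is a rooted cluster, $R$ is a region, and $S\subseteq X\cap R$, then $w(S)\le2\kappa(\partial_IS)$.
- **(I2)** If $X$ is a free cluster and $S\subseteq X$, then $\min\{w(S),w(X\setminus S)\}\le\lambda|\partial_IS|$.

Initially, free clusters have weight zero, so (I2) holds. Now let $S$ be any set of non-root vertices of rooted clusters. Each unit of its weight was sent to a root and so left $S$ through a forest link. All edges of that link are internal. Hence, initially,
$$w(S)\le\kappa(\partial_IS), \tag{2}$$
which implies (I1).

**Updates.** An inserted edge is external. To delete an edge, we remove an external copy if there is one and an internal copy otherwise. We pass the resulting change, if any, to $G'$. We also pass on changes of demand.

We then restore the invariants by **splitting**. To split a set $S$ from a cluster $X$, make $S$ a new free cluster and make the edges of $\partial_IS$ external. The remainder $X\setminus S$ keeps its identity in $G'$. We apply the following rules until neither finds a set.

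1. For a rooted cluster $X$ and a region $R$, maximize $w(S)-2\kappa(\partial_IS)$ over $S\subseteq X\cap R$. This is a minimum cut computation on $O(r)$ vertices. If the maximum is positive, split off a maximizer.
2. For a free cluster $X$, apply (T3) to its internal edges with weights $w$. If the lighter side $S$ of the returned cut has $w(S)>0$ and $|\partial_IS|\le\eta\,w(S)/16$, split it off.

Every free cluster lies in one region, and its internal edges belong to the initial planar network. So (T3) does apply. When both rules fail, (I1) and (I2) hold.

The weights of roots do not occur in the invariants. An update therefore affects only the at most two regions containing its vertices, and a split affects only its own region. We examine only those regions.

**The alarm.** The alarm is on if some subset of a single region is violated in $G$. To test a region $R$, merge everything outside it and maximize $\pm d(S)-|\partial S|$ over $S\subseteq R$ by two minimum cut computations. We test every region initially and retest the affected regions after each update.

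*Proof of Lemma 3.5.* The first claim holds by definition.

For the second, consider the components of a cluster under its internal edges. In a rooted cluster, a component $S$ without the root lies in one region and has $\partial_IS=\emptyset$. By (I1), it has weight zero. In a free cluster, (I2) allows at most one component of positive weight.

In either case, all edges leaving the cluster leave from one connected component. Contracting that component and deleting the others shows that $G'$ is a minor of $G$. ∎

*Proof of Lemma 3.6.* For each cluster $X$, let $M_X$ be one of $X\cap S$ and $X\setminus S$. Choose the one without the root if $X$ is rooted, and the lighter one if $X$ is free. Let $S'$ be the symmetric difference of $S$ and $\bigcup_XM_X$. It is a union of clusters, so we may view it as a vertex set of $G'$.

The sets $\partial_IM_X$ are disjoint subsets of $\partial S$. Internal edges do not join different regions, so $\partial_IM_X$ is the disjoint union of the sets $\partial_I(M_X\cap R)$. The invariants now give
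$$\sum_Xw(M_X)\le\lambda\sum_X\kappa(\partial_IM_X)\le\lambda\,\kappa(\partial S).$$
Set $Y=(\lambda+1)\kappa(\partial S)$ and $\Gamma=(\lambda+1)C$. Then $\mathbb E[Y]\le\Gamma|\partial S|$.

Every edge of $\partial S'$ is external, and it either belongs to $\partial S$ or has an endpoint in some $M_X$. Thus $|\partial S'|\le|\partial S|+\sum_Xw(M_X)\le Y$.

If the alarm is off, no set $M_X\cap R$ is violated. Hence
$$|d(S)-d(S')|\le\sum_{X,R}|\partial(M_X\cap R)|\le\sum_X\big(w(M_X)+|\partial_IM_X|\big)\le Y.\qquad∎$$

*Proof of Lemma 3.7.* Initially, $G'$ stores at most one vertex per vertex of $T$ and one per region. This gives the size bound. By (T1) and Lemma 3.4, initialization takes expected time $(1+N)\cdot\mathrm{poly}(r,\log m)$.

Every split has $w(S)\ge1$ and $|\partial_IS|\le w(S)/2$. It deletes and then reinserts at most $w(S)$ edges of $G'$, inserts $|\partial_IS|$ more, and changes two demands. These are $O(w(S))$ updates, and $G'$ never has more than $m$ edges during them.

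Each vertex keeps a list of its links that contain external edges, and a count of its edges that leave its region. A split and the tests following it then take $w(S)\cdot\mathrm{poly}(r,\log m)$ time. Apart from splits, an update takes $\mathrm{poly}(r,\log m)$ time. It remains to bound the sum of $w(S)$ over all splits.

Let $P$ be twice the total price of the edges inserted or deleted by the $k$ updates. We have $\mathbb E[P]\le2Ck$.

*Splits of rooted clusters.* Let $U$ be the current set of non-root vertices in rooted clusters, and define
$$\psi(S)=w(S)-\kappa(\partial_IS),\qquad\Psi=\max_{S\subseteq U}\psi(S).$$
The empty set shows that $\Psi\ge0$, and initially $\Psi=0$ by (2). An insertion raises $\Psi$ by at most $2$, and deleting an edge $e$ raises it by at most $\kappa(e)$. The total increase is thus at most $P$. Splits of free clusters do not affect $\Psi$.

Suppose rule 1 splits off $S$, so that $\psi(S)>w(S)/2$. Consider any $Q\subseteq U\setminus S$, and let $E$ be the internal edges between $Q$ and $S$. In terms of the values before the split, the new value of $\psi(Q)$ is
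$$\psi(Q)+|E|+\kappa(E)\le\psi(Q)+2\kappa(E)=\psi(Q\cup S)-\psi(S)\le\Psi-w(S)/2.$$
So the split lowers $\Psi$ by at least $w(S)/2$. The sum of $w(S)$ over these splits is therefore at most $2P$. The free clusters they create have total weight at most $3P$ at creation.

*Splits of free clusters.* Let $\Phi=\sum_{X\text{ free}}w(X)^{1+\eta}$, which is initially zero. Rule 1 and edge insertions add at most $4P$ weight to free clusters in total. No cluster has weight above $2m$, so these additions raise $\Phi$ by $O(m^\eta P)$. Deletions do not raise it.

Suppose rule 2 splits $S$ from $X$. Write $x=w(X)$, $s=w(S)\le x/2$, and $h=|\partial_IS|\le\eta s/16$. The new weights are $s+h\le3x/4$ and $x-s+h\le x$. Since $(3/4)^\eta\le1-\eta/4$, the change in $\Phi$ is at most
$$x^\eta\big((s+h)(1-\eta/4)+(x-s+h)-x\big)\le x^\eta(2h-\eta s/4)\le-\eta s/8 .$$
The sum of $w(S)$ over these splits is therefore $O(m^\eta P/\eta)$. Taking expectations completes the proof. ∎

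### 3.4 Assembling the decision procedure

Let $m=6n$ and $G_0=G_\delta$. We will choose an integer $J$ and a value $\eta$ depending only on $\varepsilon$. Set $g=\lceil m^{1/J}\rceil$ and $r=g^2$.

The procedure has $J$ **levels**. Level $j$ runs $\mathrm{Contract}(G_{j-1},r,\eta)$, and its quotient is $G_j$. It **restarts** with fresh randomness whenever the number of updates to $G_0$ is a multiple of $g^{J-j}$. When one level restarts, so do all later ones.

After an update to $G_0$, we visit the levels in increasing order. Each either restarts from its current input or processes the updates produced by the previous level. By Lemma 3.5 and induction, every $G_j$ is planar once its level has finished. In particular, every restart receives a planar network.

Finally, we test $G_J$ using (T4). The procedure's alarm is on if $G_J$ has a violated set or the alarm of some level is on.

Let $K=\lceil2(J+1)\Gamma^J\rceil$.

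**Lemma 3.8.** *If the procedure's alarm is on, then $G_0$ has a violated set. If $G_0$ has a $K$-violated set at a given time, then the alarm is on at that time with probability at least $1/2$.*

*Proof.* An alarm implies a violated set in some $G_j$, and every $G_j$ is a quotient of $G_0$. This proves the first claim.

Now let $S_0$ be $K$-violated. For $j=1,\dots,J$, apply Lemma 3.6 to $S_{j-1}$ to obtain $S_j$ and $Y_j$. To justify this, condition on all random choices of the earlier levels. They determine both $S_{j-1}$ and the entire input of level $j$, and they are independent of the choices of level $j$. Therefore
$$\mathbb E[|\partial S_j|]\le\mathbb E[Y_j]\le\Gamma\,\mathbb E[|\partial S_{j-1}|],$$
and so $\mathbb E[Y_j]\le\Gamma^j|\partial S_0|$.

Let $Y=Y_J+\sum_{j=1}^JY_j$. Then $\mathbb E[Y]\le K|\partial S_0|/2$. If the alarm is off, then $S_J$ is not violated, and
$$K|\partial S_0|<|d(S_0)|\le|d(S_J)|+\sum_{j=1}^JY_j\le Y.$$
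This requires $Y>2\,\mathbb E[Y]$, which has probability at most $1/2$. ∎

**Lemma 3.9.** *For fixed $J$ and $\eta$, the procedure handles $M\ge1$ updates to $G_0$ in expected time $O(Mm^{\eta J})\cdot\mathrm{poly}(g,\log m)$.*

*Proof.* Let $u_j$ count the updates produced by level $j$ between its restarts, with $u_0=M$. Conditioning on the earlier levels and applying Lemma 3.7 gives $\mathbb E[u_j]=O(Mm^{\eta j})$.

Call the period from one restart of level $j$ until the next a *phase*. For $j=0$, use phases of length $g^J\ge m$. Let $\sigma_j$ be the sum, over the phases of level $j$, of the largest size of $G_j$ during the phase. The network $G_0$ starts empty and has size at most $\min\{m,2M\}$, so $\sigma_0=O(M)$.

Each phase of level $j-1$ contains at most $g$ restarts of level $j$. The inputs to all restarts of level $j$ thus have total size at most $g\sigma_{j-1}$. An update increases a network's size by at most two, so Lemma 3.7 gives
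$$\sigma_j=O\big(M+g\sigma_{j-1}/\sqrt r+u_j\big)=O(M+\sigma_{j-1}+u_j).$$
Hence $\mathbb E[\sigma_j]=O(Mm^{\eta j})$.

By Lemma 3.7, level $j$ takes expected time
$$O\big(M+g\,\mathbb E[\sigma_{j-1}]+m^\eta\,\mathbb E[u_{j-1}]\big)\cdot\mathrm{poly}(r,\log m).$$
The phases of level $J$ have length one, so all tests of $G_J$ together take $O(M+\sigma_J\log^3m)$ time. Summing these bounds proves the lemma. ∎

Let $c_0\ge1$ be an absolute constant such that the polynomial in Lemma 3.9 is $O((g\log m)^{c_0})$. Choose $J=\lceil6c_0/\varepsilon\rceil$ and $\eta=\varepsilon/(6J)$. The amortized time becomes $O(m^{\varepsilon/3}\log^{c_0}m)=O(n^{\varepsilon/2})$. Also $\Gamma=O(1/\varepsilon^2)$, so $K=(2/\varepsilon)^{O(1/\varepsilon)}$. Lemmas 3.1, 3.2, and 3.8 now yield our decision procedure.

**Lemma 3.10.** *Fix $0<\varepsilon\le1$ and $\delta>0$. We can maintain an alarm in $O(n^{\varepsilon/2})$ expected amortized time per point insertion or deletion. If it is on, then $\mathsf{BD}(A,B)>\delta$. If $\mathsf{BD}(A,B)>(24K+6)\delta$, then it is on with probability at least $1/2$.*

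## 4 The Approximation Algorithm

We now remove the need to know $\delta$. The **scales** are the numbers $2^i$ with $-1\le i\le\lceil\log_2\Delta\rceil$. At each scale, we run $\lceil h\log_2n\rceil$ independent copies of the decision procedure, where $h$ is any desired constant. We also keep a dictionary of points and their multiplicities, which tells us whether $A=B$.

If $A=B$, we report $0$. If $A$ and $B$ are point sets of different sizes, we report $\infty$. Otherwise, let $\delta'$ be the largest scale at which some alarm is on, taking $\delta'=1/4$ if there is none. We report $\alpha\delta'$, where $\alpha=48K+12$.

**Lemma 4.1.** *The reported value is always at most $\alpha\cdot\mathsf{BD}(A,B)$. At any given time, it is at least $\mathsf{BD}(A,B)$ with probability at least $1-n^{-h}$.*

*Proof.* The answers $0$ and $\infty$ are exact. In the remaining case, the integer coordinates imply $1/2\le\mathsf{BD}(A,B)\le\Delta$. An alarm is never wrong, so $\delta'<\mathsf{BD}(A,B)$. This proves the upper bound.

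For the lower bound, let $\delta^*$ be the largest scale satisfying $(\alpha/2)\delta^*<\mathsf{BD}(A,B)$. If there is none, then $\mathsf{BD}(A,B)\le\alpha/4\le\alpha\delta'$.

Otherwise $\delta^*<\Delta$, so $2\delta^*$ is also a scale, and maximality gives $\mathsf{BD}(A,B)\le\alpha\delta^*$. By Lemma 3.10, some alarm at scale $\delta^*$ is on with probability at least $1-n^{-h}$. In that event, $\delta'\ge\delta^*$. ∎

We run $O(\log n\log\Delta)$ copies of the decision procedure, each taking $O(n^{\varepsilon/2})$ expected amortized time per update. Our main theorem follows.

**Theorem 4.2.** *Fix $0<\varepsilon\le1$. Let $A$ and $B$ be two initially empty point multisets, or two initially empty persistence diagrams, in $\{0,\dots,\Delta\}^2$. Suppose they undergo a sequence of insertions and deletions that is fixed in advance and revealed online, and that $|A|+|B|\le n$ throughout.*

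*We can maintain a value $\widetilde{\mathsf{BD}}$ in $O(n^\varepsilon\log\Delta)$ expected amortized time per update so that, after each update, with high probability,*
$$\mathsf{BD}(A,B)\le\widetilde{\mathsf{BD}}\le(2/\varepsilon)^{O(1/\varepsilon)}\cdot\mathsf{BD}(A,B).$$

## 5 Conclusion

The bottleneck distance in the plane, like the minimum total length of a matching, can be maintained within a constant factor in $n^\varepsilon$ time per update when coordinates are polynomially bounded. Our constant is large, since we lose a factor $O(1/\varepsilon^2)$ at each of $O(1/\varepsilon)$ levels. We do not know whether it can be made independent of $\varepsilon$.

Our data structure relies on planarity for its divisions, random partitions, and quotient cuts, so higher dimensions need further ideas. We also leave open whether the randomization and the dependence on $\Delta$ can be removed.
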